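# Ericson Fluctuations of the Scattering Matrix: A Functional Central Limit Theorem for General Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** When many resonances overlap, the entries of the scattering matrix are expected to be Gaussian processes in the energy, with variances given by the Hauser–Feshbach formula. For the unitary Mahaux–Weidenmüller model, this prediction of Ericson and of Brink and Stephen rests on formal expansions. It was recently established for one off-diagonal entry at one energy when the Hamiltonian is Gaussian. In this paper, we prove joint convergence of any finite set of entries, as functions of the energy, to explicit Gaussian analytic functions. The result covers the GOE and GUE. It also covers every randomly coupled Hamiltonian whose level density is constant on the scale of the correlation width, so level repulsion is not needed. The convergence extends below the real axis, up to half the correlation width. As consequences, we obtain the Hauser–Feshbach formula, all inelastic cross-section correlation functions, and a determinantal limit law for transmission zeros.

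## I. Introduction

A compound nucleus, a quantum dot, or a microwave cavity can be modeled as a system with many levels attached to $M$ scattering channels. Its observable properties are encoded in the $M\times M$ scattering matrix $S(E)$. Let $T_c$ be the transmission coefficient of channel $c$, let $T=\sum_cT_c$, and let $\Delta$ be the mean level spacing. For $T\gg1$ the resonances overlap strongly. With time-reversal invariance, the fluctuating part $S^{\rm fl}=S-\mathbb ES$ is then predicted to satisfy

$$
\mathbb E\Big[S^{\rm fl}_{ab}(E)\,\overline{S^{\rm fl}_{cd}(E')}\Big]\approx(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,\frac{T_aT_b}{T}\,\frac{\Gamma}{\Gamma-i(E-E')},\qquad \Gamma=\frac{T\Delta}{2\pi}.\tag{1}
$$

At $E=E'$ this is the Hauser–Feshbach formula [1], including the elastic enhancement factor. The quantity $\Gamma$ is the Weisskopf width.

Ericson [2] and Brink and Stephen [3] argued that $S^{\rm fl}$ is moreover a Gaussian process. This law underlies the analysis of cross-section fluctuations in nuclear physics and wave chaos [4], [5]. Their argument represents $S_{ab}$ as a sum of independent pole terms with a common width. That representation ignores unitarity, and in unitary models the widths are broadly distributed [6]. The problem is therefore to derive the law from a unitary model. The standard one is due to Mahaux and Weidenmüller [7].

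### A. Characterizing the Scattering Matrix for Gaussian Hamiltonians

In the *Heidelberg model*, the Hamiltonian is drawn from the Gaussian orthogonal or unitary ensemble (GOE or GUE). Agassi, Weidenmüller, and Mantzouranis [8] obtained (1) and Gaussian statistics from a formal asymptotic expansion. Supersymmetry later gave the exact two-point function [9] and the exact distributions of the real and imaginary parts of one off-diagonal entry [10]. In 2026, Köhnes, Che, Dietz, and Guhr [11] derived the Gaussian limit of these distributions for the GUE, together with corrections. Köhnes and Guhr [12] treated the other symmetry classes. These limit results concern one entry at one energy.

### B. Other Hamiltonians and Complex Energies

Pluhař and Weidenmüller [13] computed asymptotic correlation functions for chaotic quantum graphs by supersymmetric methods. Celardo *et al.* [14] studied numerically how the fluctuations depend on the internal dynamics of a many-body system with Gaussian couplings. A resonance-free strip below the real axis was found for Gaussian models in [6], [15]. In random matrix theory, Gaussian analytic functions have appeared as limits for truncated unitary matrices [16] and for outliers of non-Hermitian matrices [17].

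We know of no proof of the process-level law, even for the Heidelberg model.

### C. Challenges

The matrix $S(E)$ is built from the resolvent of a non-normal matrix. At real energies this resolvent has no useful deterministic bound, and a single narrow resonance could dominate an entry of $S$. The coupling cannot be treated as a small perturbation, because it moves the resonances by many level spacings. Finally, a general Hamiltonian offers no exact integral formula from which to start.

### D. Contributions

(i) We prove a functional central limit theorem (CLT) for $S$ at complex energies with $\operatorname{Im}E>-\Gamma/2$. The Hamiltonian may be deterministic, and only its local level density enters. For inelastic entries, the coupling amplitudes need not be Gaussian.

(ii) We deduce the Ericson law for the Heidelberg model, jointly for elastic and inelastic entries and with convergence of all moments at real energies. In particular, this proves (1).

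(iii) We show that the zeros of transmission amplitudes and transmission determinants converge to the determinantal processes of Peres and Virág [18] and Krishnapur [16].

The main step is to open the channels one at a time while moving the spectral parameter so that the mean effect of each channel cancels. Adding rank-one terms successively goes back to Marchenko and Pastur [19]. The compensating shift is related to the barrier method [20] and to the method of characteristics [21].

**Table I. Comparison with earlier results.**

| | Hamiltonian | Result |
|---|---|---|
| [8] | GOE | Gaussian statistics, by formal expansion |
| [9] | GOE | Exact two-point function |
| [10]–[12] | Gaussian ensembles | One inelastic entry at one energy |
| This work | GOE, GUE, or any with locally constant density | Joint functional limit at real and complex energies |

*Paper Organization:* Section II defines the model, Section III states the CLT, and Section IV derives its consequences. Section V lists remaining questions. The main proofs are in the appendices.

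*Notations:* $X^\dagger$ is the conjugate transpose. The operator, Frobenius, and trace norms are $\|X\|$, $\|X\|_F$, and $\|X\|_1$. The open upper half-plane is $\mathbb C_+$. All limits are taken as $M\to\infty$, and constants $C,c>0$ do not depend on $M$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(M^{-D})$ for every $D$.

## II. System Model and Scattering Matrix

Fix $\beta\in\{1,2\}$. Let $H$ be an $N\times N$ Hermitian matrix, where $N=N(M)$, and let $\Xi=[\xi_1,\dots,\xi_M]$ be a random $N\times M$ matrix. Both are real if $\beta=1$ and complex if $\beta=2$. Given coupling strengths $\Lambda=\operatorname{diag}(\gamma_1,\dots,\gamma_M)$, put $W=N^{-1/2}\Xi\Lambda^{1/2}$ and

$$
S(E)=I-2iW^\dagger(E-H+iWW^\dagger)^{-1}W.\tag{2}
$$

This rational function is unitary on the real axis, where any singularities are removable. The *resonances* are the eigenvalues of $H-iWW^\dagger$. We consider the following couplings.

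- **(I)** The entries of $\Xi$ are independent and centered, with $\mathbb E|\Xi_{jc}|^2=1$ and $\mathbb E|\Xi_{jc}|^p\le C_p$ for every $p$. If $\beta=2$, then also $\mathbb E\,\Xi_{jc}^2=0$. The Gaussian special case is denoted **(G)**.
- **(O)** The columns of $N^{-1/2}\Xi$ form a uniformly distributed orthonormal frame.

Write $\kappa=\sum_c\gamma_c$ and $\gamma_{\min}=\min_c\gamma_c$. Unless stated otherwise, $H$ is deterministic.

**Assumption A (Many channels).** For some fixed $\varepsilon\in(0,1/2]$, we have $M^{-1/\varepsilon}\le\gamma_c\le1/\varepsilon$ for all $c$, and $\kappa\ge M^\varepsilon$. In case (O), also $N\gamma_{\min}\ge M^{1+\varepsilon}$.

For a real reference energy $E_0$, define $A=N(H-E_0)$ and $h(w)=\operatorname{Tr}(A-w)^{-1}$.

**Assumption B (Locally constant level density).** There is a fixed $m\in\mathbb C_+$ such that $h(\kappa\zeta)\to m$ for every $\zeta\in\mathbb C_+$.

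Since $h$ maps $\mathbb C_+$ into itself, this convergence is locally uniform. The mean level spacing is $\Delta=\pi/(N\operatorname{Im}m)$. Assumption B places no condition on individual spacings. For example, it holds with $m=i\pi$ for the equally spaced levels $j/N$, $|j|<N/2$, when $N$ is odd, $E_0=0$, and $1\ll\kappa\ll N$.

Define

$$
T_c=\frac{4\gamma_c\operatorname{Im}m}{|1-i\gamma_cm|^2},\qquad T=\sum_cT_c,\qquad \tau=\frac{T}{2\operatorname{Im}m},\qquad \Gamma=\frac\tau N.\tag{3}
$$

Then $T_c\asymp\gamma_c$ and $T\asymp\tau\asymp\kappa$, and $\Gamma$ agrees with (1). We study the energies $E=E_0+\Gamma z$ with $z$ in

$$
\mathcal D=\{z:\operatorname{Im}z>-1/2\}.
$$

## III. Characterization of the Scattering Matrix

### A. Preliminary Results

Let $g_c(y)=i\gamma_c/(1-i\gamma_cy)$.

**Lemma 1 (Deterministic equivalent).** *Let Assumptions A and B hold, and let $\mathcal K\subset\mathcal D$ be compact. For large $M$, the equation*

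$$
q=h\Big(\tau z+\sum_{c=1}^Mg_c(q)\Big)\tag{4}
$$

*has a unique solution $q(z)$ in a small fixed disc around $m$. This solution is analytic on a fixed neighborhood of $\mathcal K$ and converges uniformly to $m$ there.*

*Proof:* See Appendix A. ∎

Fix an integer $n$. We observe channels $1,\dots,n$, which loses no generality because the labeling is arbitrary. The rescaled resolvent with these channels closed is

$$
B(z)=\Big(A-\tau z-i\sum_{c>n}\gamma_c\xi_c\xi_c^\dagger\Big)^{-1}.
$$

In case (I), put $P=I$ and $\nu=0$. In case (O), let $P$ project onto the orthogonal complement of $\xi_{n+1},\dots,\xi_M$, and put $\nu=(M/(N\gamma_{\min}))^{1/2}$. Set $\hat B=PBP$.

**Proposition 1 (Resolvent of the open system).** *Let Assumptions A and B hold. Fix $\theta>0$ and a compact set $\mathcal K\subset\mathcal D$. W.o.p., $B$ exists throughout $\mathcal K$, and for all $z,z'\in\mathcal K$,*

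$$
\|\hat B(z)\|\le\kappa^{-1+\theta},\qquad|\operatorname{Tr}\hat B(z)-q(z)|\le\kappa^{-1+\theta}+C\nu,\tag{5}
$$

$$
\frac{T\operatorname{Tr}\hat B(z)\hat B(z')^\dagger}{4(\operatorname{Im}m)^2}=\frac1{1-i(z-\bar z')}+o(1),\qquad T\operatorname{Tr}\hat B(z)\hat B(z')=o(1).\tag{6}
$$

*The $o(1)$ terms are bounded by a deterministic null sequence.*

*Proof:* See Appendix B. ∎

### B. CLT for the Scattering Matrix

Define the normalized fluctuations

$$
F_{ab}(z)=\sqrt{\frac{T}{T_aT_b}}\,\big(S_{ab}(E_0+\Gamma z)-\delta_{ab}s_a(z)\big),\qquad s_a(z)=\frac{1+i\gamma_aq(z)}{1-i\gamma_aq(z)}.\tag{7}
$$

Their limits will be

$$
f_{ab}(z)=\frac1{z+i}\sum_{j\ge0}\eta_{ab,j}\Big(\frac z{z+i}\Big)^j,\qquad z\in\mathcal D.\tag{8}
$$

For $\beta=2$, the coefficients are independent $\mathcal{CN}(0,1)$ variables. For $\beta=1$, they satisfy $\eta_{ab,j}=\eta_{ba,j}$ and are otherwise independent, with law $\mathcal{CN}(0,1+\delta_{ab})$. Summing the geometric series gives

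$$
\mathbb Ef_{ab}(z)\overline{f_{cd}(z')}=\frac{\delta_{ac}\delta_{bd}+(2-\beta)\delta_{ad}\delta_{bc}}{1-i(z-\bar z')},\qquad\mathbb Ef_{ab}(z)f_{cd}(z')=0.\tag{9}
$$

Every pair $(a,b)$ with $a\ne b$ is called *admissible*. The elastic pairs $(a,a)$ are admissible in case (G), and in case (O) when $N\gamma_{\min}\ge M^{2+\varepsilon}$.

**Theorem 1 (Ericson law).** *Let Assumptions A and B hold. Fix $n$ and a compact set $\mathcal K\subset\mathcal D$.*

1. *W.o.p., there is no resonance in $E_0+\Gamma\mathcal K$.*
2. *The functions $F_{ab}$, for admissible pairs with $a,b\le n$, converge jointly in distribution to the $f_{ab}$, in the uniform norm on $\mathcal K$.*
3. *At real points of $\mathcal K$, all joint moments of these functions and their conjugates converge.*

*Proof:* See Appendix C. ∎

**Theorem 2 (Heidelberg model).** *Let $H$ be a GOE ($\beta=1$) or GUE ($\beta=2$) matrix with limiting spectrum $[-2,2]$. Let $W$ be deterministic, and real if $\beta=1$, with $W^\dagger W=\Lambda$. Suppose that Assumption A holds as in case (O). Fix $|E_0|<2$ and put $m=(-E_0+i\sqrt{4-E_0^2})/2$.*

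*Then the conclusions of Theorem 1 for case (O) hold with respect to the law of $H$, with $s_a(z)$ replaced by the constant $(1+i\gamma_am)/(1-i\gamma_am)$.*

*Proof:* See Appendix D. ∎

**Remark 1 (Reduction to one entry and one energy).** There is no upper bound on $N$ in terms of $M$. Theorem 2 therefore includes the customary order of limits, in which $N\to\infty$ first, and in that regime all pairs are admissible. Taking one inelastic entry at $z=0$ recovers the leading-order GOE and GUE laws of [11], [12].

**Remark 2 (Other random Hamiltonians).** Suppose that $H$ is independent of $\Xi$ and that Assumption B holds in probability. Passing to almost surely convergent subsequences shows that part 2 remains true for inelastic entries. This covers i.i.d. levels with a fixed Hölder continuous density that is positive at $E_0$, provided $\kappa=o(N)$. Indeed, $h(\kappa\zeta)$ then has a convergent mean and variance $O(1/\kappa)$. Thus rigid, Poisson, and random-matrix spectra give the same inelastic law.

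## IV. Cross Sections and Transmission Zeros

The results of this section hold in the setting of either theorem.

### A. Cross-Section Statistics

For $a\neq b$ and real $x$, the normalized cross section is $\sigma(x)=|F_{ab}(x)|^2$.

**Proposition 2 (Hauser–Feshbach and Ericson formulas).** *For admissible $(a,b)$,*

$$
\operatorname{Var}S_{ab}(E_0)=\big(1+(2-\beta)\delta_{ab}+o(1)\big)\frac{T_aT_b}{T}.
$$

*For $a\ne b$, the variable $\sigma(x)$ converges in distribution to an exponential variable of mean one, and*

$$
\mathbb E\prod_{j=1}^k\sigma(x_j)\to\operatorname{per}\Big[\frac1{1-i(x_j-x_l)}\Big]_{j,l=1}^k,
$$

*where $\operatorname{per}$ is the permanent. Moreover, for fixed real $u$,*

$$
\frac1L\int_0^L\sigma(x)\sigma(x+u)\,dx\to1+\frac1{1+u^2}
$$

*in probability, when $M\to\infty$ and then $L\to\infty$.*

*Proof:* The moment formulas follow from part 3, (9), and Wick's formula. The exponential law follows from part 2. For fixed $L$, the integral is a continuous functional of $F_{ab}$. On the real line, $f_{ab}$ is a stationary Gaussian process whose covariance tends to zero, so it is ergodic. ∎

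The last statement justifies measuring $\Gamma$ from the energy autocorrelation of a single system.

### B. Transmission Zeros

**Proposition 3 (Determinantal zeros).** *Fix $k\ge1$. The zeros in $\mathcal D$ of*

$$
z\mapsto\det\big[S_{a,k+b}(E_0+\Gamma z)\big]_{a,b=1}^k
$$

*converge in distribution, in the vague topology, to the determinantal process with kernel $(1-i(z-\bar z'))^{-k-1}$ relative to the measure $\frac k\pi(1+2\operatorname{Im}z)^{k-1}d^2z$.*

*Proof:* By part 2 and Hurwitz's theorem, the zeros converge to those of $\det[f_{a,k+b}]$.

Let $G_0,G_1,\dots$ be independent $k\times k$ matrices with independent $\mathcal{CN}(0,1)$ entries. By [16, Theorem 4], the zeros of $\det\sum_jG_ju^j$ in the unit disc are determinantal, with kernel $(1-u\bar u')^{-k-1}$ and reference measure $\frac k\pi(1-|u|^2)^{k-1}d^2u$. The case $k=1$ is due to [18].

In view of (8), substitute $u=z/(z+i)$. Then

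$$
1-u\bar u'=\frac{1-i(z-\bar z')}{(z+i)\overline{(z'+i)}},\qquad d^2u=|z+i|^{-4}d^2z.
$$

All powers of $z+i$ cancel in the correlation functions. ∎

## V. Conclusion and Future Works

We proved the Ericson law as a functional limit theorem for a unitary scattering model. With random couplings, the only spectral input is a locally constant level density.

Several cases are not covered. We make no claim about elastic entries for non-Gaussian independent amplitudes, where a fourth cumulant enters the variance, or in case (O) with $N\gamma_{\min}<M^{2+\varepsilon}$. The symplectic class, the regime $M\asymp N$, and convergence rates are also left open.

## Appendix A. Mathematical Tools and Proof of Lemma 1

*1) Quadratic forms.* Let $\xi$ have entries as in (I), let $X$ be deterministic, and write $[X]=\xi^\dagger X\xi-\operatorname{Tr}X$. By [22, Lemma B.26], for $p\ge2$,

$$
\mathbb E|[X]|^p\le C_p\|X\|_F^p,\qquad\text{and hence}\qquad\mathbb E|\xi^\dagger X\xi|^p\le C_p\|X\|_1^p.\tag{10}
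$$

Stacking two independent vectors gives the first bound for $\xi^\dagger X\xi'$ as well.

*2) Singular values.* Let $t_a(X)$ be the sum of the $a$th powers of the singular values of $X$. By Hölder's inequality, a product of $a$ factors from $\{X,X^\dagger\}$ has trace norm at most $t_a(X)$. Log-convexity in $a$ gives

$$
t_at_b\le t_2t_{a+b-2},\qquad a,b\ge2.\tag{11}
$$

*3) The functions $g_c$.* For $y,y'\in\mathbb C_+$, we have $|1-i\gamma_cy|\ge1$. Consequently $|g_c(y)|\le\gamma_c$. Also,

$$
g_c(y)-g_c(y')=g_c(y)g_c(y')(y-y').\tag{12}
$$

*Proof of Lemma 1:* A direct calculation gives

$$
\operatorname{Im}g_c(m)=\frac{\gamma_c}{|1-i\gamma_cm|^2}+|g_c(m)|^2\operatorname{Im}m.
$$

By (3), it follows that

$$
\operatorname{Im}\Big(\tau z+\sum_cg_c(m)\Big)=\tau\Big(\operatorname{Im}z+\frac12\Big)+\operatorname{Im}m\sum_c|g_c(m)|^2.\tag{13}
$$

Let $z$ range over a small neighborhood of $\mathcal K$, and let $|q-m|\le\delta$ with $\delta$ small and fixed. By (12) and (13), the point $\kappa^{-1}(\tau z+\sum_cg_c(q))$ stays in a fixed compact subset of $\mathbb C_+$. The right side of (4) therefore converges uniformly to $m$. Rouché's theorem gives exactly one solution, counted with multiplicity. It tends to $m$, and it is analytic by the implicit function theorem. ∎

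## Appendix B. Proof of Proposition 1

**Proof idea:** We connect $B(z)$ to a resolvent of the Hermitian matrix $A$ at a point of $\mathbb C_+$. Along this path the trace is nearly constant, the squared Frobenius norm follows a Riccati recursion, and higher singular-value moments stay bounded in expectation.

Steps 1–5 treat case (I), and Step 6 treats case (O). We may assume $\theta\le\varepsilon/100$. Since $\theta$ is arbitrary, it suffices to prove (5) with $C\kappa^{-1+3\theta}$ in place of $\kappa^{-1+\theta}$. We repeatedly use $\gamma_c\le C$ and $M^\varepsilon\le\kappa\le CM$.

### Step 1: Opening one channel at a time

Fix $z\in\mathcal K$, and write $q=q(z)$ and $g_c=g_c(q)$. For $n\le k\le M$, define

$$
B_k=\Big(A-\tau z-\sum_{c>k}g_c-i\sum_{c=n+1}^k\gamma_c\xi_c\xi_c^\dagger\Big)^{-1},\qquad x_k=\|B_k\|_F^2,
$$

whenever the inverse exists. Then $B_M=B(z)$.

The initial matrix is $B_n=(A-w)^{-1}$ with $w=\tau z+\sum_{c>n}g_c$, and $\operatorname{Im}w\asymp\kappa$ by (13). We have $x_n=\operatorname{Im}h(w)/\operatorname{Im}w$. Also, $w$ differs by $O(1)$ from the argument of $h$ in (4), and $h'=O(1/\kappa)$ nearby. Hence

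$$
\|B_n\|\le\frac C\kappa,\qquad|\operatorname{Tr}B_n-q|\le\frac C\kappa,\qquad\frac1{x_n}=\frac{\tau(\operatorname{Im}z+\frac12)}{\operatorname{Im}m}+\sum_{c>n}|g_c|^2+o(\kappa).\tag{14}
$$

Choose a constant $L$ such that $\tau(\operatorname{Im}z+\frac12)/\operatorname{Im}m\ge2\kappa/L$ on $\mathcal K$. Call $B_k$ *regular* if it exists and

$$
\|B_k\|\le\kappa^{-1+\theta},\qquad x_k\le L/\kappa,\qquad|\operatorname{Tr}B_k-q|\le\kappa^{-3/4}.\tag{15}
$$

By (14), $B_n$ is regular for large $M$.

Suppose that $B=B_{k-1}$ is regular, and drop the index $k$ from $\gamma_k,g_k,\xi_k$. Put

$$
R=(I+gB)^{-1}B,\qquad\text{so that}\qquad B=R+gBR.
$$

A product $X$ of $j$ factors from $\{B,B^\dagger,R,R^\dagger\}$ satisfies

$$
\|X\|_F\le C\kappa^{1/2-j+(j-1)\theta},\qquad\|X\|_1\le C\kappa^{1-j+(j-2)\theta},\tag{16}
$$

where the second bound requires $j\ge2$.

Call step $k$ *good* if $|[X]|\le\kappa^\theta\|X\|_F$ for every product $X$ of one, two, or three factors from $\{R,R^\dagger\}$. By (10), this holds w.o.p. conditionally on the earlier columns.

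Let $y=\xi^\dagger R\xi$ and $\hat g=g_k(y)$. On a good step,

$$
y-q=[R]+(\operatorname{Tr}B-q)+O(\kappa^{-1})=O(\kappa^{-1/2+\theta}),\qquad|\hat g-g|\le C\gamma\kappa^{-1/2+\theta}.\tag{17}
$$

In particular, $y\in\mathbb C_+$. Since $B_k^{-1}=R^{-1}-i\gamma\xi\xi^\dagger$, the Sherman–Morrison formula shows that $B_k$ exists and

$$
B_k=R+\hat gR\xi\xi^\dagger R.\tag{18}
$$

Let $\Omega_k$ be the event that $B_n,\dots,B_{k-1}$ are regular and steps $n+1,\dots,k$ are good. The event $\Omega_n$ is the whole probability space.

### Step 2: The trace

On $\Omega_k$, (18) gives

$$
\operatorname{Tr}B_k-\operatorname{Tr}B=\hat g\big(\operatorname{Tr}R^2+[R^2]\big)-g\operatorname{Tr}BR.
$$

By (16), $\operatorname{Tr}BR=\operatorname{Tr}R^2+O(\kappa^{-2+\theta})$. By (12) and (17),

$$
\hat g-g=g^2[R]+O\big(\gamma|\operatorname{Tr}B-q|+\gamma\kappa^{-1+2\theta}\big).
$$

Therefore

$$
\operatorname{Tr}B_k-\operatorname{Tr}B=\mu_k+O\big(\gamma\kappa^{-1}|\operatorname{Tr}B-q|+\gamma\kappa^{-2+3\theta}\big),\qquad\mu_k=g[R^2]+g^2[R]\operatorname{Tr}R^2.
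$$

Define $\mu_k$ by this formula when $\Omega_{k-1}$ holds and $B_{k-1}$ is regular, and set $\mu_k=0$ otherwise. These are martingale differences. By (10) and (16), their $L^p$ norms are at most $C_p\gamma_k\kappa^{-3/2+\theta}$. Burkholder's inequality and $\sum_k\gamma_k^2\le C\kappa$ show that, w.o.p.,

$$
\max_k\Big|\sum_{j=n+1}^k\mu_j\Big|\le\kappa^{-1+2\theta}.\tag{19}
$$

Since $\sum_k\gamma_k/\kappa\le1$, the discrete Gronwall inequality gives

$$
|\operatorname{Tr}B_k-q|\le C\kappa^{-1+3\theta}\tag{20}
$$

whenever $\Omega_k$ and (19) hold.

### Step 3: The Frobenius norm

On $\Omega_k$, expand $B=R+gR^2+g^2BR^2$ and (18) to obtain

$$
x_{k-1}=\|R\|_F^2+2\operatorname{Re}\big(g\operatorname{Tr}RR^\dagger R\big)+O(\gamma\kappa^{-3+2\theta}),
$$

$$
x_k=\|R\|_F^2+2\operatorname{Re}\big(\hat g\,\xi^\dagger RR^\dagger R\xi\big)+|\hat g|^2(\xi^\dagger R^\dagger R\xi)(\xi^\dagger RR^\dagger\xi).
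$$

By (16) and (17), the two cubic terms differ by $O(\gamma\kappa^{-5/2+3\theta})$. Each of the last two quadratic forms equals $x_{k-1}+O(\kappa^{-3/2+2\theta})$. Hence

$$
x_k-x_{k-1}=|g_k|^2x_{k-1}^2+O(\gamma_k\kappa^{-5/2+3\theta}).
$$

Summing shows that $x_k\ge x_n-o(1/\kappa)\ge c/\kappa$. We may therefore divide by $x_kx_{k-1}$, which gives

$$
x_k^{-1}-x_{k-1}^{-1}=-|g_k|^2+O(\gamma_k\kappa^{-1/2+3\theta}).
$$

Together with (14), this yields

$$
\frac1{x_k}=\frac{\tau(\operatorname{Im}z+\frac12)}{\operatorname{Im}m}+\sum_{c>k}|g_c|^2+o(\kappa)\qquad\text{on }\Omega_k.\tag{21}
$$

In particular, $x_k\le L/\kappa$ on $\Omega_k$.

### Step 4: The operator norm

Fix an integer $p\ge2$ and put $u(X)=\kappa^{2p-1}t_{2p}(X)$. Constants in this step may depend on $p$. Condition on the earlier columns, assume that $B=B_{k-1}$ is regular, and write $t_a=t_a(R)$.

We have $t_2\le C/\kappa$ and $u(R)\le2u(B)$. For $2\le a\le2p$, the inequality $s^a\le s^2+s^{2p}$ then gives

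$$
t_a\le C\kappa^{1-a}(1+u(B)).\tag{22}
$$

Let $X=(RR^\dagger)^pR$. Expanding $B=R+gR^2+g^2BR^2$ gives

$$
t_{2p}(B)=t_{2p}+2p\operatorname{Re}(g\operatorname{Tr}X)+O(\gamma\kappa^{-2+2\theta}t_{2p}).\tag{23}
$$

On a good step, expand $t_{2p}(B_k)=\operatorname{Tr}(B_kB_k^\dagger)^p$ using (18). We group the terms by the number $j$ of rank-one factors. The term with $j=0$ is $t_{2p}$.

The terms with $j=1$ sum to $2p\operatorname{Re}(\hat g\,\xi^\dagger X\xi)$. By (17), the $L^2$ norm of $\hat g1_{\rm good}-g$ is $O(\gamma\kappa^{-1/2+\theta})$. The Cauchy–Schwarz inequality, (10), and $t_{2p+1}\le\|R\|t_{2p}$ give

$$
\mathbb E\big[1_{\rm good}\,\hat g\,\xi^\dagger X\xi\big]=g\operatorname{Tr}X+O(\gamma\kappa^{-3/2+2\theta}t_{2p}).
$$

This matches the linear term in (23).

A term with $2\le j\le2p$ has modulus $|\hat g|^j\prod_{l=1}^j|\xi^\dagger X_l\xi|$. Here $X_l$ is a product of $a_l\ge2$ factors from $\{R,R^\dagger\}$, and $\sum_la_l=2p+j$. By Hölder's inequality, (10), (11), and (22), its expected modulus on the good event is at most

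$$
C\gamma^j\prod_lt_{a_l}\le C\gamma\,t_2^{\,j-1}t_{2p+2-j}\le C\gamma\kappa^{-2p}(1+u(B)).
$$

Combining these estimates gives

$$
\mathbb E\big[1_{\rm good}(1+u(B_k))\big]\le(1+C\gamma_k/\kappa)(1+u(B_{k-1})).
$$

By (14), $u(B_n)\le C$. Iteration therefore gives $\mathbb E[1_{\Omega_k}u(B_k)]\le C_p$ for every $k$. By Markov's inequality,

$$
\mathbb P\big(\Omega_k\cap\{\|B_k\|>\kappa^{-1+\theta}\}\big)\le C_p\kappa^{1-2p\theta}.\tag{24}
$$

### Step 5: Conclusion in case (I)

Since $p$ is arbitrary and $M\le\kappa^{1/\varepsilon}$, a union bound shows that the following hold together w.o.p.:

- the bound (19) holds;
- none of the events in (24) occurs;
- every step that starts from a regular matrix is good.

On this event, (20) and (21) imply by induction that all $B_k$ are regular. Taking $k=M$ gives

$$
\|B(z)\|\le\kappa^{-1+\theta},\quad|\operatorname{Tr}B(z)-q(z)|\le C\kappa^{-1+3\theta},\quad\frac{T\|B(z)\|_F^2}{4(\operatorname{Im}m)^2}=\frac1{1+2\operatorname{Im}z}+o(1).\tag{25}
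$$

All constants are uniform in $z$. Apply (25) on a $\kappa^{-1}$-net of a closed rectangle $\mathcal K'\subset\mathcal D$ whose interior contains $\mathcal K$. If $z$ is a net point and $|z'-z|\le1/\kappa$, a Neumann series shows that $B(z')$ exists, that $\|B(z')\|\le2\|B(z)\|$, and that $\|B(z')-B(z)\|_1\le C/\kappa$. Also, $|q(z')-q(z)|\le C/\kappa$. Thus, up to constant factors in its first two bounds, (25) holds w.o.p. on all of $\mathcal K'$.

Take any sequence of realizations in these events. The functions

$$
(z,\zeta)\mapsto\frac{T\operatorname{Tr}B(z)B(\bar\zeta)^\dagger}{4(\operatorname{Im}m)^2}
$$

are analytic and uniformly bounded. By (25), every subsequential limit agrees with $1/(1-i(z-\zeta))$ on the set $\zeta=\bar z$, and hence everywhere. Montel's theorem now gives the first part of (6). The convergence is uniform over the realizations because their sequence was arbitrary.

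For the second part, the resolvent identity gives

$$
\tau\operatorname{Tr}B(z)B(z')=\frac{\operatorname{Tr}B(z)-\operatorname{Tr}B(z')}{z-z'}.
$$

Since $\operatorname{Tr}B\to m$ uniformly on $\mathcal K'$, Cauchy's formula shows that the right side tends to zero uniformly on $\mathcal K\times\mathcal K$.

### Step 6: Orthonormal couplings

Let $X$ be an $N\times(M-n)$ standard Gaussian matrix. We realize $[\xi_{n+1},\dots,\xi_M]$ as $X(X^\dagger X/N)^{-1/2}$. W.o.p., $\|X^\dagger X/N-I\|\le C\sqrt{M/N}$ by [23, Theorem 5.39]. In the complex case, apply that theorem to the matrix formed by the real and imaginary parts.

Put $\Lambda'=\operatorname{diag}(\gamma_c)_{c>n}$, $U=X\Lambda'^{1/2}$, and $J=\Lambda'^{-1/2}(X^\dagger X/N)^{-1/2}\Lambda'^{1/2}$. Then

$$
\sum_{c>n}\gamma_c\xi_c\xi_c^\dagger=U(I+V)U^\dagger,\qquad V=JJ^\dagger-I,\qquad\|V\|\le C\nu\le C\kappa^{-\varepsilon/2}.
$$

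The Gaussian resolvent $\tilde B=(A-\tau z-iUU^\dagger)^{-1}$ is covered by case (I). It satisfies

$$
\frac{\tilde B-\tilde B^\dagger}{2i}=\tilde B(\tau\operatorname{Im}z+UU^\dagger)\tilde B^\dagger=\tilde B^\dagger(\tau\operatorname{Im}z+UU^\dagger)\tilde B.\tag{26}
$$

Taking traces and norms in (26) gives

$$
\|\tilde BU\|_F+\|U^\dagger\tilde B\|_F\le C,\qquad\|\tilde BU\|+\|U^\dagger\tilde B\|\le C\kappa^{-1/2+\theta}.
$$

Let $K=U^\dagger\tilde BU$. Multiplying (26) by $U^\dagger$ on the left and $U$ on the right gives $\|K\|^2\le\|K\|+C\kappa^{2\theta}$. Hence $\|KV\|\to0$, and the Woodbury formula shows that

$$
B=\tilde B+i\tilde BUV(I-iKV)^{-1}U^\dagger\tilde B
$$

exists. Moreover,

$$
\|B-\tilde B\|\le C\nu\kappa^{-1+2\theta},\qquad\|B-\tilde B\|_F\le C\nu\kappa^{-1/2+\theta},\qquad\|B-\tilde B\|_1\le C\nu.
$$

The projection $Q=I-P=X(X^\dagger X)^{-1}X^\dagger$ satisfies $Q\preceq2\nu^2UU^\dagger/M$. Therefore

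$$
\|\tilde BQ\|_F+\|Q\tilde B\|_F\le C\nu M^{-1/2},\qquad|\operatorname{Tr}Q\tilde B|\le\sqrt M\,\|Q\tilde B\|_F\le C\nu.
$$

It follows that $\|\hat B\|\le C\kappa^{-1+\theta}$, $\|\hat B-\tilde B\|_F=o(\kappa^{-1/2})$, and $|\operatorname{Tr}\hat B-\operatorname{Tr}\tilde B|\le C\nu$. Thus (5) and (6) pass from $\tilde B$ to $\hat B$. ∎

## Appendix C. Proof of Theorem 1

**Proof idea:** We condition on the unobserved channels. The observed block of $S$ is then approximately linear in a matrix of quadratic forms. Proposition 1 identifies their covariances and shows that no single direction dominates.

Take $\theta=\varepsilon/10$ and apply Proposition 1 on a compact neighborhood $\mathcal K'\subset\mathcal D$ of $\mathcal K$. Fix an arbitrary sequence of realizations of $(\xi_c)_{c>n}$ for which its conclusions hold.

### Step 1: Linearization

Let $\Xi_o=[\xi_1,\dots,\xi_n]$, $\Lambda_o=\operatorname{diag}(\gamma_1,\dots,\gamma_n)$, and $Y=\Xi_o^\dagger B\Xi_o$.

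In case (I), put $G=\Xi_o$. In case (O), let $G$ be an independent $N\times n$ standard Gaussian matrix, and realize $\Xi_o$ as $PG\Sigma^{-1/2}$, where $\Sigma=G^\dagger PG/N$. In both cases, define

$$
Z(z)=G^\dagger\hat B(z)G-\operatorname{Tr}\hat B(z)\,I_n.
$$

By (6), (10), and the mean value inequality for analytic functions,

$$
\mathbb E\sup_{\mathcal K}\|\sqrt\kappa Z\|^p\le C_p\int_{\mathcal K'}\mathbb E\|\sqrt\kappa Z(z)\|^p\,d^2z\le C_p'.\tag{27}
$$

Thus $\sup_{\mathcal K}\|Z\|\le\kappa^{-1/2+\theta}$ w.o.p.

In case (I), $Y=y_0I+Z$ with $y_0=\operatorname{Tr}\hat B$. In case (O), $Y=\Sigma^{-1/2}G^\dagger\hat BG\Sigma^{-1/2}$. By (10), w.o.p.,

$$
\Sigma=\alpha I+O(\kappa^\theta N^{-1/2}),\qquad\alpha=\frac{N-M+n}N=1+O(\nu^2).
$$

In this case we put $y_0=\operatorname{Tr}\hat B/\alpha$ and use $N\ge c\kappa^{1+\varepsilon}$. In both cases we obtain, w.o.p. and uniformly on $\mathcal K$,

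$$
Y=y_0I+Z+O(\kappa^{-1/2-\theta}),\qquad|y_0-q|\le C(\kappa^{-1+\theta}+\nu)\le C\kappa^{-\varepsilon/2}.\tag{28}
$$

In particular, $I-i\Lambda_oY$ has a bounded inverse. By the Woodbury formula, the resolvent with all $M$ channels open exists. This proves part 1. The same formula shows that the observed block of $S$ is

$$
I+2i\Lambda_o^{1/2}\Phi(Y)\Lambda_o^{1/2},\qquad\Phi(Y)=Y(I-i\Lambda_oY)^{-1}.
$$

We use the identity

$$
\Phi(Y)-\Phi(y_0I)=(I-iy_0\Lambda_o)^{-1}(Y-y_0I)(I-i\Lambda_oY)^{-1}.
$$

The matrix $\Phi(y_0I)$ is diagonal, so it does not affect inelastic entries. When elastic pairs are admissible, $\nu\le M^{-1/2-\varepsilon/2}$, and hence $\Phi(y_0I)=\Phi(qI)+O(\kappa^{-1/2-\theta})$. For every admissible pair, (3), (7), and (28) therefore give

$$
F_{ab}(z)=i\,e_a(z)e_b(z)\,\tilde Z_{ab}(z)+O(\kappa^{-\theta}),\tag{29}
$$

where

$$
\tilde Z=\frac{\sqrt T}{2\operatorname{Im}m}Z,\qquad e_a(z)=\frac{|1-i\gamma_am|}{1-i\gamma_aq(z)}.
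$$

### Step 2: Finite-dimensional distributions

Let $v$ be the vector obtained by stacking the columns of $G$. Any real linear combination of the real and imaginary parts of finitely many $\tilde Z_{ab}(z_j)$ has the form $v^\dagger Dv-\operatorname{Tr}D$. Here $D$ is Hermitian, and real if $\beta=1$. By (5) and (6),

$$
\|D\|_F\le C,\qquad\|D\|\le C\kappa^{-1/2+\theta}.
$$

Suppose first that $G$ is Gaussian. If $\beta=1$, then $\hat B$ equals its transpose. Wick's formula and (6) thus show, for both values of $\beta$, that the covariances and pseudo-covariances of $\tilde Z$ converge to those in (9).

After diagonalizing $D$, the form becomes $\sum_j\lambda_j(|v_j|^2-1)$, where $\sum_j|\lambda_j|^3\le\|D\|\|D\|_F^2\to0$. Lyapunov's theorem and the Cramér–Wold device give convergence of the finite-dimensional distributions of $\tilde Z$ to those of $f$.

For non-Gaussian $G$, only pairs with $a\ne b$ occur, so $D$ has zero diagonal. As a function of one coordinate $v_j$, the form equals $2\operatorname{Re}(\bar v_j(Dv)_j)$ plus a constant, and $(Dv)_j$ is independent of $v_j$. Following Lindeberg, replace the coordinates one at a time by Gaussians. The first two moments agree. For a test function with bounded third derivative, the total change in expectation is therefore at most

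$$
C\sum_j\mathbb E|(Dv)_j|^3\le C\sum_j\big((D^2)_{jj}\big)^{3/2}\le C\|D\|\|D\|_F^2\to0.
$$

The limit is thus the same.

### Step 3: Functional convergence and moments

The integral bound in (27) and Cauchy's estimates show that $\tilde Z$ is tight in the uniform norm on $\mathcal K$. Hence its admissible entries converge jointly to those of $f$.

Every subsequence has a further subsequence along which $\gamma_1,\dots,\gamma_n$ converge. Along it, each $e_a$ tends uniformly to a constant of modulus one. Multiplying $f_{ab}$ by the limit of $ie_ae_b$ preserves the joint law (8). So (29) gives the conditional convergence of $F$ to $f$.

The realizations of $(\xi_c)_{c>n}$ were arbitrary within an event of overwhelming probability. This proves part 2.

On the event where (29) holds, (27) bounds every moment of $F_{ab}$. For real $x$, unitarity, the bound $|s_a|\le1$, and Assumption A give $|F_{ab}(x)|\le M^C$ deterministically. The exceptional event therefore contributes $o(1)$ to every moment. Uniform integrability proves part 3. ∎

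## Appendix D. Proof of Theorem 2

The matrix $S$ is unchanged when $(H,W)$ is replaced by $(OHO^\dagger,OW)$, where $O$ is an independent Haar orthogonal or unitary matrix. By invariance of the Gaussian ensembles, we may therefore assume that $\Xi$ is of type (O) and independent of $H$.

Let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law. The optimal local law [24, Theorem 1.1] gives

$$
\mathbb E\big|N^{-1}\operatorname{Tr}(H-E-i\eta)^{-1}-m_{\rm sc}(E+i\eta)\big|^p\le C_p(N\eta)^{-p}
$$

for every $p$, uniformly for $E$ in a compact subset of $(-2,2)$ and all sufficiently small $\eta>0$.

Let $\mathcal L\subset\mathbb C_+$ be a closed disc containing the compact subset of $\mathbb C_+$ used in the proof of Lemma 1. The local law, the mean value inequality, and Markov's inequality show that, w.o.p.,

$$
\sup_{\zeta\in\mathcal L}|h(\kappa\zeta)-m|\le\kappa^{-3/4}+C\kappa/N.\tag{30}
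$$

By Vitali's theorem, every deterministic sequence of Hamiltonians obeying (30) satisfies Assumption B. Theorem 1 applies to each such sequence, so its conclusions hold uniformly over these Hamiltonians.

If elastic pairs are admissible, then $N\ge cM^{2+\varepsilon}$. Equations (4) and (30) give $q-m=o(\kappa^{-1/2})$, and hence

$$
\frac{\sqrt T}{T_a}\Big|s_a(z)-\frac{1+i\gamma_am}{1-i\gamma_am}\Big|\le\frac{2\gamma_a\sqrt T}{T_a}\,|q(z)-m|\to0.
$$

The centering may therefore be replaced by the stated constant.

Finally, average over $H$. The event that (30) fails has probability $O(M^{-D})$ for every $D$. By the bound $|F_{ab}(x)|\le M^C$, it is also negligible in all moments at real energies. ∎
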